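\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\be}{\mathbf e}
\newcommand{\Supp}{\mathrm{Supp}}

\begin{document}

\title{Parabolic Anderson model with random conductances:\\
fast edges anneal the dynamic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the equation $\partial u/\partial t=\Delta^\cK u+\xi u$ on $\Z^d$, where $\Delta^\cK$ is the Laplacian with conductances $\cK$ and $\xi$ is a dynamic random environment. Let $\lambda_p(\cK)$, $p>0$, be its annealed Lyapunov exponents and $\lambda_0(\cK)$ its quenched one. For uniformly elliptic conductances with a clustering property and three classes of $\xi$, Erhard, den Hollander and Maillard proved that $\lambda_p(\cK)=\lambda_p(\kappa_*)$ for $p\in\N$, where $\kappa_*=\inf\cK$. For $p=0$ they proved a lower bound and conjectured an upper bound.

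We extend their formula to all stationary reversible Markovian environments, without ellipticity, and we find its counterpart for $p<1$. If $d\ge2$, the conductances are i.i.d.\ and unbounded, and $\xi$ is also ergodic with exponential moments, then
\[
\lambda_p(\cK)=\lambda_{p\vee1}(\kappa_*),\qquad p\in[0,1]\cup\N,
\]
and this holds for all real $p\ge0$ when $\kappa_*=0$. In particular, the quenched exponent equals the first annealed exponent. A version for bounded conductances disproves the conjecture in every $d\ge2$, for i.i.d.\ conductances with two values and for standard particle systems. A non-reversible example shows that both the conjecture and the annealed formula can fail in every $d\ge1$.

\medskip\noindent
{\it MSC 2020.} Primary 60K37, 60H25; Secondary 60K35, 82C44.\\
{\it Key words and phrases.} Parabolic Anderson equation, random conductances, Lyapunov exponents, self-averaging, fractional moments.
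\end{abstract}

\section{Introduction and main results}\label{S1}

Erhard, den Hollander and Maillard \cite{EHM} showed that the moments of the parabolic Anderson model with random conductances are governed by large pockets of nearly constant conductance. We determine how far this principle extends, and show that the almost sure growth can be governed by pockets that mix very slow and very fast edges.

\subsection{The model}\label{S1.1}

Let $\cE^d$ be the set of nearest-neighbour edges of $\Z^d$, and let $\cE(\Lambda)$ be the set of edges with at least one endpoint in $\Lambda\subseteq\Z^d$. A \emph{conductance field} is a map $\cK\colon\cE^d\to(0,\infty)$. We impose no uniform bounds. Write $\Supp(\cK)$ for its set of values, and
\[
\kappa_*=\inf\Supp(\cK),\qquad \kappa^*=\sup\Supp(\cK),\qquad \cK(x)=\sum_{y\sim x}\cK(x,y).
\]
A number $\kappa\ge0$ also stands for the constant field. We study
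\begin{equation}\label{pam}
\frac{\partial}{\partial t}u(x,t)=\Delta^\cK u(x,t)+\xi(x,t)u(x,t),\qquad u(\cdot,0)=u_0,
\end{equation}
where $\Delta^\cK f(x)=\sum_{y\sim x}\cK(x,y)[f(y)-f(x)]$.

Let $X$ be the random walk with generator $\Delta^\cK$, killed if it explodes, with law $P_x$. A path on $[0,t]$ that crosses the edges $e_1,\dots,e_j$ has density
\begin{equation}\label{density}
\cK(e_1)\cdots\cK(e_j)\exp\Big\{-\int_0^t\cK(X(s))\,ds\Big\}
\end{equation}
with respect to Lebesgue measure on its jump times. Put
\[
U^\cK_\Lambda(s,t;x,y)=E_x\Big(\exp\Big\{\int_0^{t-s}\xi(X(r),s+r)\,dr\Big\};\ X[0,t-s]\subseteq\Lambda,\ X(t-s)=y\Big).
\]
We omit $\Lambda$ when $\Lambda=\Z^d$, and $\cK$ when it is clear. An upper index $N$ means that $\xi$ is replaced by $\xi^N=\xi\wedge N$. By the solution of \eqref{pam} we mean the Feynman--Kac solution. Since \eqref{density} is invariant under reversal of the path, it equals
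\[
u(x,t)=\sum_y u_0(y)\,U(0,t;y,x).
\]

Unless stated otherwise, $u_0=\delta_0$. We call $u_0\ge0$, $u_0\not\equiv0$, \emph{admissible} if it has finite support, or if it is bounded and $\cK$ is either bounded or i.i.d. Statements about i.i.d.\ fields are meant for almost every realisation.

\subsection{Classes of dynamic random environments}\label{S1.2}

The law of $\xi$ is denoted by $\PP$. In stationary cases we write $\rho=\E\,\xi(0,0)$. We use three conditions.

\medskip\noindent
{\bf (R) Reversibility:} $\xi(x,t)=V_x(\eta_t)$, where $\eta$ is a stationary, reversible, right-continuous Markov process on a Polish space with marginal $\mu$, and $V_x\in L^1(\mu)$. The law of $\xi$ is invariant under spatial shifts.

\medskip\noindent
{\bf (E) Ergodicity:} $\xi$ is jointly measurable and stationary in space and time. It is ergodic under the spatial shifts and under the time shifts, and $\E\,e^{q\xi(0,0)}<\infty$ for all $q\in\R$.

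\medskip\noindent
{\bf (P) Positive association:} any two bounded non-decreasing functions of finitely many of the variables $\xi(x,t)$ have non-negative covariance.

\medskip\noindent
The following examples are labelled as in \cite{EHM}, apart from the last one.
\begin{itemize}
\item[\bf(I)] Space-time white noise, with \eqref{pam} read in the It\^o sense. The exponential in $U$ is then normalised to have mean one.
\item[\bf(IIa)] The occupation numbers of $n$ independent simple random walks started at $0$.
\item[\bf(IIb)] The occupation numbers of independent simple random walks with jump rate $2d$, in Poisson equilibrium with density $\rho>0$.
\item[\bf(III)] An attractive, ergodic, reversible spin-flip system on $\{0,1\}^{\Z^d}$, with shift-invariant rates of finite range, in equilibrium with density $\rho\in(0,1)$.
\item[\bf(IV)] Symmetric simple exclusion, in Bernoulli equilibrium with density $\rho\in(0,1)$.
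\end{itemize}
Examples (IIb), (III) and (IV) satisfy (R) and (E). Condition (R) also covers symmetric zero-range processes, Kawasaki dynamics, and Glauber dynamics that are neither attractive nor ergodic. Conditions (E) and (P) hold for the voter model in an extremal equilibrium and for the contact process in its upper equilibrium (for (P), see \cite[Section II.2]{L}).

\subsection{Lyapunov exponents}\label{S1.3}

For fixed $\cK$, let
\[
\lambda_p(\cK)=\lim_{t\to\infty}\frac1{pt}\log\E\,u(0,t)^p,\quad p>0,
\qquad
\lambda_0(\cK)=\lim_{t\to\infty}\frac1t\log u(0,t)\quad\PP\text{-a.s.}
\]
The value $+\infty$ is allowed. We write $\bar\lambda_p$ for the corresponding upper limits.

\begin{definition}
For $\cK'\colon\cE^d\to[0,\infty)$, write $\cK'\prec\cK$ if for every finite $\Lambda$ and every $\delta>0$ there is a $z\in\Z^d$ with $|\cK(e+z)-\cK'(e)|<\delta$ for all $e\in\cE(\Lambda)$. Call $\cK$ \emph{rich} if $\cK'\prec\cK$ for every $\cK'$ with values in $\Supp(\cK)$.
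\end{definition}

An i.i.d.\ field is rich. A rich field has the clustering property of \cite{EHM}, which amounts to $\kappa\prec\cK$ for all $\kappa\in\Supp(\cK)$. This property in turn implies $\kappa_*\prec\cK$.

Our first theorem extends the main theorem of \cite{EHM}.

\begin{theorem}\label{T1}
Let $\xi$ satisfy {\rm(R)}, or be as in {\rm(I)} or {\rm(IIa)}. Let $\cK$ be any conductance field and let $u_0$ be admissible.
\begin{itemize}
\item[\rm(i)] For $p\in\N$, the limit $\lambda_p(\cK)$ exists, does not depend on $u_0$, and is at most $\lambda_p(\kappa_*)$. If $\kappa_*\prec\cK$, then
\begin{equation}\label{ann}
\lambda_p(\cK)=\lambda_p(\kappa_*)=\sup\{\lambda_p(\kappa)\colon\kappa\in\Supp(\cK)\}.
\end{equation}
\item[\rm(ii)] Under {\rm(R)}, if $0\prec\cK$, then $\lambda_p(\cK)=\lambda_p(0)$ for all real $p\ge1$.
\end{itemize}
\end{theorem}

The next theorem is our main result. It identifies the quenched exponent.

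\begin{theorem}\label{T2}
Let $\xi$ satisfy {\rm(E)} and let $\cK$ be rich.
\begin{itemize}
\item[\rm(i)] In every dimension, $\lambda_0(\cK)=\sup\{\lambda_0(\cK')\colon\cK'\text{ periodic with values in }\Supp(\cK)\}$.
\item[\rm(ii)] Let $d\ge2$ and $\kappa^*=\infty$, and assume {\rm(R)} or {\rm(P)}. Then the following limits exist and satisfy
\[
\lambda_p(\cK)=\lambda_1(\cK)\qquad\text{for all }p\in[0,1].
\]
Under {\rm(R)}, the common value is $\lambda_1(\kappa_*)$, for every admissible $u_0$.
\item[\rm(iii)] Let $d\ge2$ and assume {\rm(R)}. For $\kappa>0$ and $\ell<\lambda_1(\kappa)$ there is an $M_0<\infty$, not depending on $\cK$, such that $\lambda_0(\cK)>\ell$ whenever $\kappa\in\Supp(\cK)$ and $\kappa^*>M_0$.
\end{itemize}
\end{theorem}

It is conjectured in \cite[Section 1.4]{EHM}, for a class of environments containing all non-constant $\xi$ that satisfy (E), that uniformly elliptic fields with the clustering property obey
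\begin{equation}\label{conj}
\lambda_0(\cK)\le\sup\{\lambda_0(\kappa)\colon\kappa\in\mathrm{Conv}(\Supp(\cK))\}.
\end{equation}
This is false, even when the convex hull is replaced by $(0,\infty)$.

\begin{theorem}\label{T3}
Let $\xi$ be as in {\rm(III)} with $d\ge2$, or as in {\rm(IIb)} or {\rm(IV)} with $d\ge3$. Fix $p\in[0,1)$. If $\kappa_1>0$ is small enough, and $\kappa_2$ is large enough depending on $\kappa_1$, then every rich $\cK$ with $\Supp(\cK)=\{\kappa_1,\kappa_2\}$ satisfies
\[
\lambda_0(\cK)>\sup_{\kappa>0}\bar\lambda_p(\kappa).
\]
For $p=0$ this also holds for {\rm(IIb)} with $d=2$.
\end{theorem}

\begin{theorem}\label{T4}
For every $d\ge1$ there are a bounded $\xi$ satisfying {\rm(E)} and a $\gamma>1$ such that every rich $\cK$ with $\Supp(\cK)=\{1,\gamma\}$ satisfies
\[
\lambda_0(\cK)>\sup_{p\ge0}\ \sup_{\kappa>0}\bar\lambda_p(\kappa).
\]
\end{theorem}

\subsection{Discussion and outline}\label{S1.4}

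{\bf 1.} Formula \eqref{ann} is proved in \cite{EHM} for (I)--(III), assuming $0<\kappa_*\le\kappa^*<\infty$ and the clustering property. We know of no later improvement. The plan of our proof of Theorem~\ref{T1}(i), a Rayleigh--Ritz upper bound matched by confinement to a pocket, comes from \cite{EHM}. The spectral formula for bounded reversible $\xi$ and constant conductances is due to G\"artner, den Hollander and Maillard \cite{GHM07}. Carrying out the confinement at the level of operators is what removes the model-specific estimates.

By Jensen's inequality, $\lambda_0(\cK)$ is a lower bound for all annealed growth rates. Hence Theorem~\ref{T3} shows that \eqref{ann} does not extend to any $p<1$, and Theorem~\ref{T4} shows that reversibility cannot simply be dropped.

\medskip\noindent
{\bf 2.} For the quenched exponent, \cite{EHM} gives the bound $\lambda_0(\cK)\ge\sup_{\kappa\in\Supp(\cK)}\lambda_0(\kappa)$, together with an example of strict inequality on a lattice with doubled edges. Theorem~\ref{T2}(i) turns this bound into an identity. Under (R) and (E), for unbounded i.i.d.\ conductances in $d\ge2$, Theorems~\ref{T1} and~\ref{T2} give
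\[
\lambda_p(\cK)=\lambda_{p\vee1}(\kappa_*),\qquad p\in[0,1]\cup\N,
\]
and the same for all $p\ge0$ when $\kappa_*=0$. For example, take exponentially distributed conductances and independent spins flipping at rate $1$. Then $\lambda_0(\cK)=(\sqrt5-1)/2$, the top eigenvalue of $\left(\begin{smallmatrix}-1&1\\1&0\end{smallmatrix}\right)$. For (IIb) in $d=2$ we get $\lambda_0(\cK)=\infty$, although $\kappa\mapsto\lambda_0(\kappa)$ is bounded. For i.i.d.\ fields with two values, $\lambda_0(\cK)\to\lambda_1(\kappa_1)$ as $\kappa_2\to\infty$.

\medskip\noindent
{\bf 3.} Theorem~\ref{T2}(ii)--(iii) rests on a pattern in which many slow pockets are joined by a fast network. The network keeps redistributing the mass over the pockets, so the spatial ergodic theorem performs the average over $\xi$. That full mixing among many patches replaces a geometric mean by an arithmetic mean is an old idea in ecology; see Metz, de Jong and Klinkhamer \cite{MJK}, and \cite{RHB,ERSS}. Related mean-field models appear in physics \cite{GDB}. Our contribution is to realise this effect with nearest-neighbour conductances, at a cost that does not depend on the number of pockets.

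We also borrow Davies' exponential weights \cite{D}, a first-passage distance in the spirit of Barlow and Deuschel \cite{BD}, and the fractional moment method for directed polymers (see e.g.\ \cite{CV}).

\medskip\noindent
{\bf 4.} We do not settle \eqref{ann} for non-integer $p>1$ when $\kappa_*>0$. Nor do we decide whether \eqref{conj} holds for white noise, for exclusion in $d=2$, or for reversible dynamics in $d=1$.

\medskip\noindent
{\bf Outline.} Section~\ref{S2} proves Theorem~\ref{T1}. Section~\ref{S3} proves Theorem~\ref{T2}(i), and Section~\ref{S4} proves Theorem~\ref{T2}(ii)--(iii). Section~\ref{S5} proves Theorems~\ref{T3} and~\ref{T4}. Appendix~\ref{SA} constructs the weight that handles general initial conditions.

\section{Annealed Lyapunov exponents: spectral representation}\label{S2}

Section~\ref{S2.1} introduces operators in finite volume. Section~\ref{S2.2} expresses $\lambda_p(\cK)$ through their spectra and proves Theorem~\ref{T1}(i). Section~\ref{S2.3} treats real $p$.

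\subsection{Preparatory facts}\label{S2.1}

Fix $p,N\in\N$ and a finite set $\Lambda$. In this subsection conductances may vanish. Assume (R) first. On the real Hilbert space $\cH=L^2(\mu)\otimes\ell^2(\Lambda^p)$ define
\[
(S_tf)(\eta,\bar x)=\E\Big(\exp\Big\{\sum_{i=1}^p\int_0^t\xi^N(x_i,s)\,ds\Big\}f(\eta_t,\bar x)\ \Big|\ \eta_0=\eta\Big).
\]
This is a semigroup with $\|S_t\|\le e^{pNt}$, and it is self-adjoint by reversibility. For bounded continuous $f,g$, dominated convergence gives $\langle f,S_tg\rangle\to\langle f,g\rangle$ as $t\downarrow0$. Hence it is strongly continuous. Let $A$ be its generator and put
\[
G=A+\sum_{i=1}^p\Delta^\cK_{\Lambda,i},
\]
where $\Delta^\cK_{\Lambda,i}$ acts on $x_i$ with zero boundary condition outside $\Lambda$. The sum is a bounded symmetric operator, so $G$ is self-adjoint on the domain of $A$. Expand $e^{tG}$ in the off-diagonal part of the sum and compare with \eqref{density}. This gives
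\begin{equation}\label{FK}
\langle f,e^{tG}g\rangle=\sum_{\bar x,\bar y\in\Lambda^p}\E\Big(f(\eta_0,\bar x)\prod_{i=1}^pU^N_\Lambda(0,t;x_i,y_i)\,g(\eta_t,\bar y)\Big).
\end{equation}

For (IIa), let $\eta_t\in\Z^{dn}$ list the positions of the $n$ walks and let $\mu$ be counting measure. Then \eqref{FK} holds with $\eta_0$ integrated against $\mu$. For (I), there is no variable $\eta$ and no truncation, and $A$ is multiplication by $\sum_{i<j}1\{x_i=x_j\}$. Then \eqref{FK} follows by taking the Gaussian expectation. In all cases $e^{tG}$ preserves positivity. Define
\[
\sigma_p(\cK,\Lambda,N)=\frac1p\sup\mathrm{Sp}(G),\qquad \sigma_p(\cK)=\sup_{\Lambda,N}\sigma_p(\cK,\Lambda,N).
\]

\begin{lemma}\label{Lpos}
If $h\in\cH$ is strictly positive a.e., then $\frac1t\log\langle h,e^{tG}h\rangle\to\sup\mathrm{Sp}(G)$.
\end{lemma}

\begin{proof}
The upper bound follows from the spectral theorem. Let $r<\sup\mathrm{Sp}(G)$ and let $\Pi\ne0$ be the spectral projection on $(r,\infty)$. The functions $f$ with $|f|\le Ch$ for some $C$ are dense, so one of them has $\Pi f\ne0$. By positivity,
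$C^2\langle h,e^{tG}h\rangle\ge\langle f,e^{tG}f\rangle\ge e^{rt}\|\Pi f\|^2$.
\end{proof}

\begin{lemma}\label{Lsigma}
The map $\cK\mapsto\sigma_p(\cK)$ is non-increasing and convex, and $\sigma_p(\kappa)\ge\sigma_p(\kappa')-4d|\kappa-\kappa'|$ for $\kappa,\kappa'\ge0$. If $\cK'\prec\cK$, then $\sigma_p(\cK')\le\sigma_p(\cK)$.
\end{lemma}

\begin{proof}
For $f\in\ell^2(\Lambda)$, extended by zero,
\[
\langle f,\Delta^\cK_\Lambda f\rangle=-\sum_{\{x,y\}\in\cE(\Lambda)}\cK(x,y)[f(x)-f(y)]^2 .
\]
By the Rayleigh--Ritz formula, $\sigma_p(\cK,\Lambda,N)$ is therefore non-decreasing in $\Lambda$, is non-increasing and convex in $\cK$, and satisfies
\begin{equation}\label{lip}
|\sigma_p(\cK,\Lambda,N)-\sigma_p(\cK',\Lambda,N)|\le4d\max_{\cE(\Lambda)}|\cK-\cK'|.
\end{equation}
It is also unchanged when $\cK$ and $\Lambda$ are shifted together. Under (R) this follows from \eqref{FK} and Lemma~\ref{Lpos} with $h=1$. For (I) and (IIa) the shifted operators are unitarily equivalent. Together with \eqref{lip}, this gives the last assertion.
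\end{proof}

The following lemma is proved in Appendix~\ref{SA}.

\begin{lemma}\label{Lweight}
Let $u_0$ be admissible and $\varepsilon>0$. There is a $w\colon\Z^d\to(0,\infty)$ with $w(0)=1$, $wu_0\in\ell^2(\Z^d)$ and
\begin{equation}\label{weight}
\sum_{y\sim x}\cK(x,y)\Big[\frac{w(y)}{2w(x)}+\frac{w(x)}{2w(y)}-1\Big]\le\varepsilon,\qquad x\in\Z^d.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{T1}(i)}\label{S2.2}

\begin{proposition}\label{Pspec}
In the setting of Theorem~\ref{T1}, $\lambda_p(\cK)=\sigma_p(\cK)$ and $\lambda_p(0)=\sigma_p(0)$ for all $p\in\N$.
\end{proposition}

\begin{proof}
Let $\chi_x\in\cH$ be the indicator of $\{\bar x=(x,\dots,x)\}$, multiplied in case (IIa) by the indicator of $\{\eta=0\}$.

\medskip\noindent
{\bf Step 1: Lower bound.} Pick $y$ with $u_0(y)>0$ and a box $\Lambda$ containing $0$ and $y$. Since $\cK>0$, the function $h=e^G\chi_y\wedge e^G\chi_0$ is strictly positive. By \eqref{FK},
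\[
\E\,U^N_\Lambda(0,t+2;y,0)^p\ge\langle e^G\chi_y,e^{tG}e^G\chi_0\rangle\ge\langle h,e^{tG}h\rangle .
\]
Lemma~\ref{Lpos} gives
\begin{equation}\label{boxlower}
\liminf_{t\to\infty}\frac1{pt}\log\E\,U^N_\Lambda(0,t;y,0)^p\ge\sigma_p(\cK,\Lambda,N).
\end{equation}
Now use $u(0,t)\ge u_0(y)U^N_\Lambda(0,t;y,0)$ and take the supremum over $\Lambda$ and $N$.

\medskip\noindent
{\bf Step 2: Upper bound.} Take $w$ from Lemma~\ref{Lweight}, and let $W$ be multiplication by $\prod_iw(x_i)$. It commutes with $A$. Hence $W^{-1}GW=G+\sum_i\Psi_i$, where $\Psi_i$ acts on $x_i$ with matrix $\cK(x,y)[w(y)/w(x)-1]1\{x\sim y\}$. By \eqref{weight}, the symmetric part of this matrix has non-negative entries and row sums at most $\varepsilon$. So the quadratic form of $W^{-1}GW$ is at most $p(\sigma_p(\cK)+\varepsilon)\|f\|^2$, and
\[
\|W^{-1}e^{tG}W\|\le e^{p(\sigma_p(\cK)+\varepsilon)t}.
\]
Since $W\chi_0=\chi_0$, we obtain in cases (R) and (I)
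\begin{equation}\label{upper}
\E\Big(\sum_yu_0(y)U^N_\Lambda(0,t;y,0)\Big)^p=\big\langle Wu_0^{\otimes p},W^{-1}e^{tG}W\chi_0\big\rangle\le\|wu_0\|_2^p\,e^{p(\sigma_p(\cK)+\varepsilon)t}.
\end{equation}
Let $N\to\infty$ and $\Lambda\uparrow\Z^d$, using monotone convergence. Then let $t\to\infty$ and $\varepsilon\downarrow0$.

In case (IIa), the same argument gives the bound in \eqref{upper} for the expectation restricted to $\{\eta_t=\eta\}$, for each $\eta$. There are polynomially many $\eta$ with $\|\eta\|\le t^2$. The others contribute a superexponentially small amount, because $u\le\|u_0\|_\infty e^{nt}$.

\medskip\noindent
{\bf Step 3: Zero conductances.} Steps 1--2 with $\Lambda=\{0\}$ give $\lambda_p(0)=\sup_N\sigma_p(0,\{0\},N)$. For general $\Lambda$, the semigroup $e^{tG}=S_t$ is a direct sum of semigroups $S^{\bar x}_t$, $\bar x\in\Lambda^p$. In cases (R) and (IIa), H\"older's inequality gives
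\[
\langle f,S_t^{\bar x}g\rangle\le\prod_{i=1}^p\langle f,S_t^{(x_i,\dots,x_i)}g\rangle^{1/p},\qquad f,g\ge0 .
\]
So the largest norm occurs when all coordinates of $\bar x$ agree. For (I) this is evident. By shift invariance, $\sigma_p(0,\Lambda,N)=\sigma_p(0,\{0\},N)$.
\end{proof}

Theorem~\ref{T1}(i) now follows from Lemma~\ref{Lsigma}. Indeed, $\cK\ge\kappa_*$ gives $\lambda_p(\cK)\le\lambda_p(\kappa_*)$, and $\kappa_*\prec\cK$ gives the reverse inequality. The second equality in \eqref{ann} follows from the monotonicity and the Lipschitz bound in $\kappa$.

\subsection{Proof of Theorem~\ref{T1}(ii)}\label{S2.3}

Assume (R). For $\theta>0$, let $S_t^{x,\theta,N}$ be the Feynman--Kac semigroup on $L^2(\mu)$ with potential $(\theta V_x)\wedge N$. Apply Proposition~\ref{Pspec} with $p=1$ to $\theta\xi$. It shows that $\lambda_\theta(0)$ exists and that, for all $x$ and all $t>0$,
\begin{equation}\label{Gamma}
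\Gamma(\theta):=\theta\lambda_\theta(0)=\sup_N\frac1t\log\|S_t^{x,\theta,N}\|.
\end{equation}
Consequently, for deterministic step functions $\varphi\colon[0,t]\to\Z^d$ and $\theta\colon[0,t]\to(0,\infty)$,
\begin{equation}\label{path}
\E\exp\Big\{\int_0^t\theta(s)\xi(\varphi(s),s)\,ds\Big\}\le\exp\Big\{\int_0^t\Gamma(\theta(s))\,ds\Big\}
\end{equation}
(compare \cite[Appendix 1.7]{KL}). Indeed, after truncation the left side has the form $\langle1,S^{x_1,\theta_1,N}_{s_1}\cdots S^{x_j,\theta_j,N}_{s_j}1\rangle$. Bound each factor by its norm and let $N\to\infty$.

Let $p\ge1$. Minkowski's inequality and \eqref{path} give $(\E\,u(0,t)^p)^{1/p}\le\|u_0\|_\infty e^{t\lambda_p(0)}$, which is the upper bound.

For the lower bound, pick $y$ with $u_0(y)>0$ and any $z\in\Z^d$. Keep only the paths from $y$ to $0$ that rest at $z$ during $[1,t+1]$. The Markov property of $\eta$ yields
\[
\E\,u(0,t+2)^p\ge u_0(y)^pe^{-p\cK(z)t}\langle h_1,S_t^{z,p,N}h_2\rangle,
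\]
where $h_1(\eta_1)=\E(1\wedge U(0,1;y,z)^p\mid\eta_1)$ and $h_2(\eta_0)=\E(1\wedge U(0,1;z,0)^p\mid\eta_0)$. Both functions are strictly positive. By Lemma~\ref{Lpos} with $h=h_1\wedge h_2$ and by \eqref{Gamma}, the lower growth rate is at least $\lambda_p(0)-\cK(z)$. Finally, $0\prec\cK$ implies $\inf_z\cK(z)=0$. \qed

\section{Quenched Lyapunov exponent: reduction to finite patterns}\label{S3}

We show that $\lambda_0(\cK)$ depends only on the finite patterns that occur in $\cK$. The existence argument is the one of \cite{GHM12,EHM}. We include it because our fields need not be elliptic.

\begin{proposition}\label{Ploc}
Assume {\rm(E)}. For every conductance field $\cK$ and every $x$, both $\frac1t\log U(0,t;x,x)$ (almost surely) and its mean converge to the constant
\begin{equation}\label{loc}
\lambda_0(\cK)=\sup\Big\{\frac1t\,\E\log U_\Lambda(0,t;y,y)\colon\ t>0,\ \Lambda\text{ finite},\ y\in\Lambda\Big\}.
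\end{equation}
If $\cK'$ is a conductance field with $\cK'\prec\cK$, then $\lambda_0(\cK')\le\lambda_0(\cK)$.
\end{proposition}

\begin{proof}
The constant path gives, for $x\in\Lambda$,
\begin{equation}\label{rest}
\log U_\Lambda(s,t;x,x)\ge-\cK(x)(t-s)-\int_s^t|\xi(x,r)|\,dr .
\end{equation}
Jensen's inequality gives
\begin{equation}\label{jensen}
\rho t+\log P_x(X(t)=y)\le\E\log U(0,t;x,y)\le\log\E\,e^{t\xi(0,0)}<\infty .
\end{equation}
By the Markov property of $X$, the family $\log U(s,t;x,x)$ is superadditive. Hence $\frac1t\E\log U(0,t;x,x)$ converges to its supremum over $t$. The limit does not depend on $x$, by \eqref{jensen} and
\[
U(0,t+2;x,x)\ge U(0,1;x,y)\,U(1,t+1;y,y)\,U(t+1,t+2;y,x).
\]
Monotone convergence in $\Lambda$ identifies it with the right side of \eqref{loc}.

Kingman's theorem gives almost sure convergence along the integers, to a limit with this mean. Superadditivity and \eqref{rest} extend the convergence to real $t$, since $\int_n^{n+1}|\xi(x,r)|\,dr=o(n)$ a.s. The limit dominates each of its time shifts and has the same law. It is therefore invariant, and hence constant.

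Let $\cK'\prec\cK$, and fix $t,\Lambda,y$. Choose shifts $\cK_j$ of $\cK$ that converge to $\cK'$ on $\cE(\Lambda)$. By \eqref{loc} and stationarity, $t\lambda_0(\cK)\ge\E\log U^{\cK_j}_\Lambda(0,t;y,y)$. Apply Fatou's lemma to the path integral with density \eqref{density}, and then to $\E$, using \eqref{rest}. This gives $t\lambda_0(\cK)\ge\E\log U^{\cK'}_\Lambda(0,t;y,y)$, and \eqref{loc} for $\cK'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
The inequality $\ge$ holds because $\cK$ is rich. Conversely, each term in \eqref{loc} involves only finitely many edges, and on these $\cK$ agrees with a periodic field taking values in $\Supp(\cK)$.
\end{proof}

\section{Quenched Lyapunov exponent: self-averaging}\label{S4}

In this section $d\ge2$ and (E) holds. The key result says that any annealed growth rate achieved in a box can be approached by quenched growth rates. It needs neither (R) nor (P). For a conductance field $\cJ$, a box $B=[-R,R]^d\cap\Z^d$ and $N\in\N$, put
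\[
\alpha(\cJ,B,N)=\limsup_{T\to\infty}\frac1T\log\E\,U^{\cJ,N}_B(0,T;0,0)\in(-\infty,N].
\]

\begin{proposition}\label{Pavg}
For every $\ell<\alpha(\cJ,B,N)$ there is an $M_0$ with the following property. For each $M\ge M_0$, some conductance field $\cK_M$ with values in $\Supp(\cJ)\cup\{M\}$ has $\lambda_0(\cK_M)>\ell$.
\end{proposition}

We construct $\cK_M$ in Section~\ref{S4.1}, prove the proposition in Section~\ref{S4.2}, and finish the proof of Theorem~\ref{T2} in Section~\ref{S4.3}.

\subsection{Pockets joined by a fast network}\label{S4.1}

Let $\be$ be the first unit vector and let $m=2R+2$. Enumerate $\{0,\dots,m-1\}^d$ as $r_1,\dots,r_{m^d}$. For $k\in\N$, define
\[
Z=Z_k=\bigcup_{j=1}^{m^d}\Big(r_j+j(k+1)m\,\be+m\{0,\dots,k-1\}^d\Big),\qquad n=|Z|=(mk)^d .
\]
Distinct points of $Z$ are at $\ell^\infty$-distance at least $m$. We use every residue class modulo $m$ because $\xi$ need not be ergodic under $m\Z^d$. Let $\tau_z$ denote the spatial shift of $\xi$.

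\begin{lemma}\label{Lerg}
If $F$ is an integrable function of $\xi$, then $n^{-1}\sum_{z\in Z_k}F\circ\tau_z\to\E F$ in $L^1$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $F^*$ be the conditional expectation of $F$ given the $m\Z^d$-invariant events. By the mean ergodic theorem, the average over $r_j+m\{0,\dots,k-1\}^d$ converges to $F^*\circ\tau_{r_j}$. The additional shift by $j(k+1)m\be$ is an isometry of $L^1$ that fixes this limit. The average of $F^*\circ\tau_{r_j}$ over $j$ is $\Z^d$-invariant, so it equals $\E F$.
\end{proof}

The \emph{pockets} are the sets $z+B$, $z\in Z$. Let $Q$ be the smallest rectangular box containing all sites within $\ell^\infty$-distance $R+1$ of $Z$, and let $H=Q\setminus(Z+B)$. Then
\begin{equation}\label{volume}
|H|\le C_0n,\qquad C_0=C_0(d,R).
\end{equation}
For $z\in Z$, the shell $\{x\colon\|x-z\|_\infty=R+1\}$ lies in $H$, and it is connected because $d\ge2$. Any path in $Q$ between sites of $H$ can therefore be diverted around the pockets. So $H$ is connected.

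Let $a$ and $b$ be the minimum and the maximum of $\cJ$ on $\cE(B)$. Define
\[
\cK_M(e)=\begin{cases}
\cJ(e-z),&e\in\cE(z+B),\ z\in Z,\\
M,&\text{both endpoints of $e$ lie in }H,\\
b,&\text{otherwise}.
\end{cases}
\]
This is consistent, since no edge joins two pockets.

\begin{lemma}\label{Lmix}
There is a $c=c(d,R,a,b)>0$ such that, for every $k$ and all $M\ge M_0(k)$, the walk with conductances $\cK_M$ satisfies
\[
P_z(X(1)=z')\ge c/n,\qquad z,z'\in Z_k.
\]
\end{lemma}

\begin{proof}
Let $q_t$ be the transition kernel of the walk on the graph $H$ with unit conductances. Since $H$ is finite and connected, $q_t(x,y)\to1/|H|$. The walk $X$ leaves $H$ at rate at most $2db$. Hence, for large $M$, all $x,y\in H$ and all $t\in[\frac13,1]$,
\[
P_x(X[0,t]\subseteq H,\ X(t)=y)\ge e^{-2dbt}q_{Mt}(x,y)\ge\frac{e^{-2db}}{2|H|}.
\]
Consider the following paths. The first $R+1$ jumps occur in $[0,\frac13]$ and lead straight from $z$ to $z+(R+1)\be$. The last $R+1$ jumps occur in $[\frac23,1]$ and lead straight from $z'+(R+1)\be$ to $z'$. In between, the path stays in $H$. Integrating \eqref{density} over these $2R+2$ jump times gives
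\[
P_z(X(1)=z')\ge\Big[e^{-2db/3}\frac{(a/3)^{R+1}}{(R+1)!}\Big]^2\frac{e^{-2db}}{2|H|}.
\]
Now use \eqref{volume}.
\end{proof}

\subsection{Proof of Proposition~\ref{Pavg}}\label{S4.2}

Replacing $\xi$ by $\xi^N$ preserves (E) and can only decrease $\lambda_0$. So assume that $\xi\le N$. Fix $T,q>0$, $k\in\N$ and $M\ge M_0(k)$. Their values will be chosen in Step 4.

\medskip\noindent
{\bf Step 1: Averaging over the pockets.} Put $t_l=l(T+1)$ and $F=U^\cJ_B(0,T;0,0)$. For $z\in Z$ and $l\ge1$, let
\[
F^l_z=U^{\cK_M}_{z+B}(t_l,t_l+T;z,z),\qquad \bar F^l=\frac1n\sum_{z\in Z}F^l_z .
\]
Each $F^l_z$ is a space-time shift of $F$. In particular it does not depend on $M$, and $\phi_k=\E\log\bar F^l$ does not depend on $l$. We have
\[
\frac1n\sum_{z\in Z}\log F^l_z\le\log\bar F^l\le NT,
\]
and $\log F$ is integrable by \eqref{rest}. So $\log\bar F^l$ is uniformly integrable in $k$, and Lemma~\ref{Lerg} yields
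\begin{equation}\label{phi}
\lim_{k\to\infty}\phi_k=\log\E F .
\end{equation}

\medskip\noindent
{\bf Step 2: Alternating growth and redistribution.} For the walk with conductances $\cK_M$, and $l\ge0$, put
\[
Y^l_{z,z'}=-E_z\Big(\int_0^1\xi(X(r),t_l+T+r)\,dr\ \Big|\ X(1)=z'\Big).
\]
Jensen's inequality and Lemma~\ref{Lmix} give
\begin{equation}\label{Y}
U(t_l+T,t_{l+1};z,z')\ge\frac cn\,e^{-Y^l_{z,z'}},\qquad
\log\E\,e^{qY^l_{z,z'}}\le C_q:=\log\E\,e^{-q\xi(0,0)}.
\end{equation}
Fix $z_0\in Z$ and $L\in\N$. Define probability vectors on $Z$ by $\pi^l_z=F^l_z/(n\bar F^l)$ for $1\le l\le L$, and $\pi^0=\pi^{L+1}=\delta_{z_0}$. Keep only the paths that, for each $1\le l\le L$, spend $[t_l,t_l+T]$ in one pocket $z_l+B$, starting and ending at $z_l$. With $z_{L+1}=z_0$, we get
\[
U(T,t_{L+1};z_0,z_0)\ge\frac{c^{L+1}}n\Big(\prod_{l=1}^L\bar F^l\Big)\sum_{z_1,\dots,z_L\in Z}\Big(\prod_{l=1}^L\pi^l_{z_l}\Big)\exp\Big\{-\sum_{l=0}^LY^l_{z_l,z_{l+1}}\Big\}.
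\]
Put $\bar Y^l=\sum_{z,z'}\pi^l_z\pi^{l+1}_{z'}Y^l_{z,z'}$. Another application of Jensen's inequality gives
\begin{equation}\label{cycles}
\log U(T,t_{L+1};z_0,z_0)\ge(L+1)\log c-\log n+\sum_{l=1}^L\log\bar F^l-\sum_{l=0}^L\bar Y^l .
\end{equation}

\medskip\noindent
{\bf Step 3: The cost of redistribution.} The terms $\bar Y^0$ and $\bar Y^L$ have mean at most $n\E|\xi(0,0)|$, uniformly in $L$. In the other terms the weights may be correlated with $Y^l$. We therefore use the entropy inequality with respect to the uniform distribution on $Z^2$. Since $n\pi^l_z\le e^{NT}/\bar F^l$, it gives, for $1\le l<L$,
\[
q\bar Y^l\le\log\Big(\frac1{n^2}\sum_{z,z'}e^{qY^l_{z,z'}}\Big)+2NT-\log\bar F^l-\log\bar F^{l+1}.
\]
By \eqref{Y}, $q\,\E\bar Y^l\le C_q+2(NT-\phi_k)$. Take expectations in \eqref{cycles}, divide by $L$ and let $L\to\infty$. Proposition~\ref{Ploc} yields
\begin{equation}\label{key}
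(T+1)\lambda_0(\cK_M)\ge\phi_k-\frac2q(NT-\phi_k)+\log c-\frac{C_q}q .
\end{equation}

\medskip\noindent
{\bf Step 4: Choice of the parameters.} Fix $\ell'$ with $\ell<\ell'<\alpha(\cJ,B,N)$. First choose $q$ such that $\ell'':=\ell'-\frac2q(N-\ell')>\ell$. The constants $c$ and $C_q$ depend on neither $T$ nor $k$. So we can next choose $T$ such that
\[
\log\E F>\ell'T,\qquad \ell''T+\log c-C_q/q>\ell(T+1).
\]
By \eqref{phi}, there is a $k$ with $\phi_k>\ell'T$. For this $k$ and all $M\ge M_0(k)$, \eqref{key} gives $\lambda_0(\cK_M)>\ell$. \qed

\subsection{Proof of Theorem~\ref{T2}(ii)--(iii)}\label{S4.3}

We claim that, under (R) or (P), every conductance field $\cJ$ satisfies
\begin{equation}\label{annloc}
\lambda_1(\cJ)=\sup_{B,N}\alpha(\cJ,B,N).
\end{equation}
Under (R) this follows from Proposition~\ref{Pspec} and \eqref{boxlower}. Under (P), the exponential weights of any two fixed paths are positively correlated, as one sees by approximating the time integrals by Riemann sums. Hence $\E\,U(0,t;0,0)$ and $\E\,U_B^N(0,t;0,0)$ are supermultiplicative in $t$. Their growth rates therefore exist and are suprema over $t$. Monotone convergence and an exchange of suprema give \eqref{annloc}.

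To prove (iii), take $\cJ=\kappa$ and choose $B,N$ with $\alpha(\kappa,B,N)>\ell$. Let $M_0$ be as in Proposition~\ref{Pavg}. If $\kappa^*>M_0$, pick $M\in\Supp(\cK)$ with $M\ge M_0$. Since $\cK$ is rich, $\cK_M\prec\cK$. So $\lambda_0(\cK)\ge\lambda_0(\cK_M)>\ell$ by Proposition~\ref{Ploc}.

To prove (ii), use the same argument with $\cJ=\cK$. It shows that the constant in \eqref{loc} is at least $\lambda_1(\cK)$. Pick $y$ with $u_0(y)>0$. Then
\[
u(0,t)\ge u_0(y)\,U(0,1;y,0)\,U(1,t;0,0),
\]
so the lower limits of $\frac1t\log u(0,t)$ and of its mean are at least $\lambda_1(\cK)$. For $p\in(0,1]$ the assertion now follows from
\[
\E\log u(0,t)\le\frac1p\log\E\,u(0,t)^p\le\log\E\,u(0,t).
\]
For $p=0$, Markov's inequality and the Borel--Cantelli lemma give the upper bound along the integers. It extends to real $t$ by \eqref{rest} and $u(0,t)\,U(t,\lceil t\rceil;0,0)\le u(0,\lceil t\rceil)$. Under (R), Theorem~\ref{T1}(i) gives $\lambda_1(\cK)=\lambda_1(\kappa_*)$ for all admissible $u_0$. \qed

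\section{Quenched Lyapunov exponent: failure of the conjectured bound}\label{S5}

Section~\ref{S5.1} gives a criterion under which all homogeneous exponents of order $p<1$ stay away from $\lambda_1(0)$. Section~\ref{S5.2} verifies the criterion and proves Theorem~\ref{T3}. Section~\ref{S5.3} proves Theorem~\ref{T4}.

\subsection{A gap for constant conductances}\label{S5.1}

Assume (R), and suppose that $\xi(0,0)$ is not a.s.\ constant. For small $t$, the variable $\int_0^t\xi(0,s)\,ds$ is not a.s.\ constant either, because after division by $t$ it tends to $\xi(0,0)$ in $L^1$. So \eqref{path} and the strict Jensen inequality give
\begin{equation}\label{strict}
\lambda_1(0)>\rho .
\end{equation}

\begin{proposition}\label{Pgap}
Let $\xi\ge0$ be non-constant and satisfy {\rm(R)}. Suppose that
\begin{itemize}
\item[\rm(a)] $\lambda_1(0)<\infty$ and $\lim_{\theta\downarrow0}\lambda_\theta(0)=\rho$;
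\item[\rm(b)] $\kappa\mapsto\lambda_1(\kappa)$ is not constant.
\end{itemize}
Then $\sup_{\kappa>0}\bar\lambda_p(\kappa)<\lambda_1(0)$ for every $p\in(0,1)$.
\end{proposition}

\begin{proof}
{\bf Step 1: $\kappa$ away from zero.} By Lemma~\ref{Lsigma} and Proposition~\ref{Pspec}, $\lambda_1$ is convex and non-increasing on $[0,\infty)$. So (b) gives $\lambda_1(\delta)<\lambda_1(0)$ for every $\delta>0$. For $\kappa\ge\delta$ we have $\bar\lambda_p(\kappa)\le\lambda_1(\kappa)\le\lambda_1(\delta)$.

\medskip\noindent
{\bf Step 2: $\kappa$ near zero.} The function $\Gamma$ in \eqref{Gamma}, with $\Gamma(0)=0$, is convex by H\"older's inequality. By (a) and \eqref{strict}, it is not linear on $[0,1]$. Hence $\lambda_p(0)<\lambda_1(0)$, and it suffices to prove that
\begin{equation}\label{usc}
\limsup_{\kappa\downarrow0}\bar\lambda_p(\kappa)\le\lambda_p(0).
\end{equation}

Let $t\in\N$. Let $\omega_i$ be the possibly empty sequence of steps made by $X$ in $(i-1,i]$, and let $\omega=(\omega_1,\dots,\omega_t)$. Then
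\[
P_0(\omega)\le\prod_{i=1}^t\frac{\kappa^{|\omega_i|}}{|\omega_i|!}.
\]
Write $\int_0^t\xi(X(s),s)\,ds=I_0+I_1$, where $I_0$ collects the intervals without steps. Given $\xi$, the term $I_0$ is determined by $\omega$, and $I_1\ge0$. Since $v\mapsto v^p$ is subadditive and $v^p\le v$ for $v\ge1$,
\[
u(0,t)^p\le\sum_\omega P_0(\omega)^p\,E_0\big(e^{pI_0+I_1}\mid\omega\big).
\]
Let $J(\omega)$ be the number of non-empty $\omega_i$. For each fixed path, \eqref{path} and $\Gamma\ge0$ give $\E\,e^{pI_0+I_1}\le e^{t\Gamma(p)+J(\omega)\Gamma(1)}$. Summing over $\omega$, we find
\[
\E\,u(0,t)^p\le e^{t\Gamma(p)}\Big(1+e^{\Gamma(1)}\sum_{j\ge1}\frac{(2d\kappa^p)^j}{(j!)^p}\Big)^t .
\]
The series tends to $0$ as $\kappa\downarrow0$. For real $t$, use $u(0,t)\le e^{2d\kappa}u(0,\lceil t\rceil)$. This proves \eqref{usc}.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}\label{S5.2}

We first verify (a) and (b). Note that $\lambda_\theta(0)\ge\rho$ by Jensen's inequality.

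\medskip\noindent
{\bf Dynamics (III).} Let $\PP_{\mathbf1}$ be the law of the system started from all spins equal to $1$, and put $\rho_T=\frac1T\int_0^T\E_{\mathbf1}\xi(0,s)\,ds$. Since the system is ergodic, $\rho_T\to\rho$. Apply the Markov property at multiples of $T$, and use attractiveness and shift invariance. This gives
\[
\lambda_\theta(0)\le\frac1{\theta T}\log\E_{\mathbf1}e^{\theta\int_0^T\xi(0,s)ds},\qquad
\lambda_1(\kappa)\le\frac1T\log\E_{\mathbf1}E_0\,e^{\int_0^T\xi(X(s),s)ds}.
\]
The first bound tends to $\rho_T$ as $\theta\downarrow0$, which proves (a).

The integral in the second bound lies in $[0,T]$ and has mean $T\rho_T$. Its variance is
\[
\int_0^T\!\!\int_0^TE_0\,C_{s,r}(X(s)-X(r))\,ds\,dr,\qquad C_{s,r}(x)=\mathrm{Cov}_{\mathbf1}(\xi(x,s),\xi(0,r)).
\]
The graphical construction represents $\xi$ under $\PP_{\mathbf1}$ as a shift-covariant function of i.i.d.\ Poisson clocks. Hence $C_{s,r}(x)\to0$ as $\|x\|\to\infty$, and the variance vanishes as $\kappa\to\infty$. Thus $\lim_{\kappa\to\infty}\lambda_1(\kappa)\le\rho_T$ for all $T$. Together with \eqref{strict}, this proves (b).

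\medskip\noindent
{\bf Dynamics (IIb), $d\ge3$.} Let $g_d$ be the Green function at the origin of simple random walk with jump rate $2d$, and recall that $g_d<1$. By \cite[Theorem 1.5]{GH}, $\kappa\mapsto\lambda_1(\kappa)$ is strictly decreasing. The same theorem with coupling constant $\theta\in(0,1]$ gives, in our normalisation, $\lambda_\theta(0)=\rho/(1-\theta g_d)$.

\medskip\noindent
{\bf Dynamics (IV), $d\ge3$.} By \cite[Theorem 1.3.2(ii)]{GHM07}, $\kappa\mapsto\lambda_1(\kappa)$ is strictly decreasing. By Landim \cite{La} (see \cite[Section 2.1]{GHM07}), for each $\varepsilon>0$ there is a $c_\varepsilon>0$ such that $\PP(\int_0^t\xi(0,s)\,ds\ge(\rho+\varepsilon)t)\le e^{-c_\varepsilon t}$ for large $t$. Hence $\lambda_\theta(0)\le\rho+\varepsilon$ for $\theta\le c_\varepsilon$.

\medskip
In these three cases, Proposition~\ref{Pgap} gives $\ell:=\sup_{\kappa>0}\bar\lambda_p(\kappa)<\lambda_1(0)$ for $p\in(0,1)$. The same holds for $p=0$, because $\lambda_0\le\bar\lambda_{1/2}$. By Lemma~\ref{Lsigma}, $\lambda_1(\kappa_1)\ge\lambda_1(0)-4d\kappa_1>\ell$ for small $\kappa_1$. Theorem~\ref{T2}(iii) now gives the result.

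\medskip\noindent
{\bf Dynamics (IIb), $d=2$.} Here $\lambda_1(\kappa)=\infty$ for all $\kappa$ by \cite[Theorem 1.4]{GH}. On the other hand, $\lim_{\kappa\to\infty}\lambda_0(\kappa)=\rho$ by the main theorem and Example (e2) of \cite{EHM15}. By \eqref{density}, $\kappa\mapsto\lambda_0(\kappa)+2d\kappa$ is non-decreasing. So $\sup_{\kappa>0}\lambda_0(\kappa)<\infty$, and Theorem~\ref{T2}(iii) applies again. \qed

\subsection{Proof of Theorem~\ref{T4}}\label{S5.3}

Let $(a_k)_{k\in\Z}$ be the points of a stationary renewal process on $\R$ with spacings uniform on $[26,27]$. For large $\gamma$, put
\[
S=\bigcup_k[a_k,a_k+12),\qquad \xi(x,t)=-\gamma\,1\{x_1-t\in S\}.
\]
The renewal process is mixing, so (E) holds. The environment consists of absorbing slabs that move at unit speed. We show that a few fast edges make it cheaper to cross them.

\medskip\noindent
{\bf Step 1: $\kappa\ge\gamma^{1/3}$.} At any time, each site is at most $15$ steps in direction $\be$ from a site where $\xi=-\gamma$. The Cauchy--Schwarz inequality along these segments gives an absolute constant $c_0>0$ such that
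\[
\langle f,(\Delta^\kappa+\xi(\cdot,t))f\rangle\le-c_0(\kappa\wedge\gamma)\|f\|_2^2,\qquad f\in\ell^2(\Z^d).
\]
Hence $u(0,t)\le\|u(\cdot,t)\|_2\le e^{-c_0\gamma^{1/3}t}$.

\medskip\noindent
{\bf Step 2: $\kappa\le\gamma^{1/3}$.} Put $S'=\bigcup_k[a_k+1,a_k+11]$ and
\[
\psi(y)=\int_0^y1_{S'}(r)\,dr,\qquad \beta=\tfrac12\log\gamma,\qquad h(x,t)=e^{\beta\psi(x_1-t)}.
\]
If $y=x_1-t\notin S$, then $\psi$ is constant on $[y-1,y+1]$, and $(\Delta^\kappa+\xi-\partial_t)h=0$ at $(x,t)$. If $y\in S$, use that $\psi$ is non-decreasing and $1$-Lipschitz. For large $\gamma$ and almost every $t$, this gives
\[
(\Delta^\kappa+\xi-\partial_t)h\le(\kappa e^\beta-\gamma+\beta)h\le0 .
\]
Also $h(\cdot,0)\ge\delta_0$. The comparison principle on finite boxes, followed by monotone convergence, yields $u(0,t)\le e^{\beta\psi(-t)}$. The interval $[-t,0]$ contains at least $t/27-2$ complete spacings, so $\psi(-t)\le-10(t/27-2)$.

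The bounds of Steps 1--2 are deterministic. For large $\gamma$ they imply
\begin{equation}\label{hom}
\sup_{p\ge0}\ \sup_{\kappa>0}\bar\lambda_p(\kappa)\le-\tfrac5{27}\log\gamma .
\end{equation}

\medskip\noindent
{\bf Step 3: A fast segment.} Let $\cK'$ equal $\gamma$ on the $11$ edges of the segment from $\be$ to $12\be$, and $1$ elsewhere. Put $z=13\be$. Let $s<s'$ be consecutive positive elements of $\{-a_k\colon k\in\Z\}$. Then $\xi(0,\cdot)=0$ on $(s,s+14]$ and $\xi(z,\cdot)=0$ on $(s+13,s']$.

Consider the paths that run straight from $z$ to $0$ during $[s,s+1/\gamma]$, wait at $0$, run straight back during $[s+13,s+13+1/\gamma]$, and wait at $z$ until time $s'$. By \eqref{density} and $\xi\ge-\gamma$, each run has weight at least
\[
\gamma^{11}\,\frac{\gamma^{-13}}{13!}\,e^{-2d-1}.
\]
The waiting has weight at least $e^{-54d}$. So $U^{\cK'}(s,s';z,z)\ge e^{-C}\gamma^{-4}$ with $C=C(d)>0$. Multiply these bounds and use $s'-s\ge26$. Since $\cK'\prec\cK$, Proposition~\ref{Ploc} gives
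\[
\lambda_0(\cK)\ge\lambda_0(\cK')\ge-\tfrac1{26}(4\log\gamma+C).
\]
As $\frac4{26}<\frac5{27}$, this exceeds the right side of \eqref{hom} for large $\gamma$. \qed

\appendix
\section{A weight for general initial conditions}\label{SA}

\begin{proof}[Proof of Lemma~\ref{Lweight}]
If $u_0$ has finite support, take $w=1$. Otherwise, choose $M$ as follows. If $\cK$ is bounded, let $M=\kappa^*$. If $\cK$ is i.i.d., let $M$ be so large that the probability $r$ of $\{\cK(e)>M\}$ satisfies $4d\sqrt r<1$. Call an edge \emph{slow} if its conductance is at most $M$. Let $D(x)$ be the least number of slow edges on a path from $0$ to $x$.

We claim that $D(x)\ge\|x\|_1/2$ for all but finitely many $x$. In the bounded case $D(x)=\|x\|_1$. In the i.i.d.\ case, the probability that some self-avoiding path of length $j$ from $0$ has fewer than $j/2$ slow edges is at most $(2d)^j2^jr^{j/2}$. This is summable in $j$, so the Borel--Cantelli lemma proves the claim.

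Hence $w=e^{-\delta D}$ belongs to $\ell^2(\Z^d)$ for every $\delta>0$. The function $D$ changes by at most $1$ across slow edges and does not change across the others. So the left side of \eqref{weight} is at most $2dM(\cosh\delta-1)$, which is below $\varepsilon$ for small $\delta$.
\end{proof}

\end{document}
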